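\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\ua{\underline{a}}
\def\cS{\mathcal{S}}

\title[Boundary of the spectra near Hall's ray]{A short proof that the boundary of the Lagrange and Markov spectra has positive dimension near Hall's ray}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(\nu_F,c_F)$ be Freiman's gap, the last gap of the Lagrange spectrum $L$ and of the Markov spectrum $M$. Erazo, Matheus and Moreira recently showed that $\partial L\cap\partial M$ has Hausdorff dimension at least $0.04567\dots$ in every left neighborhood of $\nu_F$. We give an elementary proof, with the same constant. It rests on a short induction over scales and on one operation on continued fractions, which turns a digit $1$ into a $2$.
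\end{abstract}

\maketitle

\section{Introduction}

Since the work of Hall \cite{Ha47}, sums of Cantor sets of continued fractions have been used to find intervals in the Lagrange and Markov spectra. Where one summand is thin, such sums also produce gaps. This note concerns the gaps just below the half-line contained in both spectra.

We use Perron's description of these sets. For a bi-infinite sequence $\ua=(a_n)_{n\in\Z}$ of positive integers, put
\[
\lambda_n(\ua)=[a_n;a_{n+1},\dots]+[0;a_{n-1},a_{n-2},\dots],
\]
and let $\ell(\ua)=\limsup_{n\to+\infty}\lambda_n(\ua)$ and $m(\ua)=\sup_n\lambda_n(\ua)$. The Lagrange spectrum $L$ consists of the finite values of $\ell$, and the Markov spectrum $M$ of the finite values of $m$. One has $L\subset M$, and every $t\in M$ can be written as $t=m(\ua)=\lambda_0(\ua)$; see \cite[Chapter 1]{CF}. Below, an asterisk marks the position $0$, a bar denotes periodic repetition, and transposing a word means reversing it.

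Hall proved that $L$ contains a half-line. Freiman \cite{Fr75} found that the largest one starts at $c_F=4.527829566\dots$, and that it is preceded by a gap $(\nu_F,c_F)$ of $M$, where
\[
\nu_F=\lambda_0\left(\overline{323444}\,313134^*313121133\,\overline{313121}\right)=4.527829538\dots
\]

\subsection{Boundary points near $\nu_F$}

Jeffreys, Matheus and Moreira \cite{JMM} showed that infinitely many gaps of $M$ accumulate at $\nu_F$. The main theorem of Erazo, Matheus and Moreira \cite[Theorem 1.1]{EMM} is the following strengthening.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$,
\[
\dim_H\bigl(\partial L\cap\partial M\cap[\nu_F-\varepsilon,\nu_F]\bigr)\geq\frac{\log 2}{2\log\left(987+2\sqrt{243542}\right)}=0.04567\dots
\]
\end{theorem}

Two arguments are given in \cite{EMM}. The first obtains positive dimension from a thickness condition, bounded distortion and the equidistribution of an irrational rotation. The second obtains the constant. It follows six families of gaps of a Cantor set, together with the intervals on both sides of each gap, through a series of two-sided numerical estimates.

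Our proof keeps track of single points, and only of the empty space to their right. At each scale a point either stays where it is or jumps to the left by the substitution $1\to2$. One induction then shows that all the points obtained give endpoints of gaps of $M$. We need no thickness, distortion lemma or irrationality condition, and no estimates for the intervals next to a gap.

Several ideas come from earlier work. Creating a gap in a sum by placing the end of one Cantor set inside a gap of the other is the method of \cite{JMM}, which goes back to Moreira \cite[Theorem IV.1]{Mo96}. Branching in two once for each period $444323$, and entering $L$ by gluing long periodic blocks, are taken from \cite[Section 3]{EMM}. The three families of gaps that our substitution produces are among the six used there. The forbidden words and the local uniqueness statement, Lemma~\ref{lem:unique}, come from the treatment of Freiman's gap in \cite{JMM}. They are quoted in \cite{EMM}; here we prove them, so no result of \cite{JMM} or \cite{EMM} is assumed. We do not discuss the other regions of the spectra studied in \cite{EMM}.

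\subsection{Organization of the paper}
Section~\ref{sec:criterion} gives a criterion for a sum of two sets to have many gaps. In Section~\ref{sec:nuF} we check it near $\nu_F$ and deduce Theorem~\ref{thm:main}. Appendix~\ref{app} proves the known Lemma~\ref{lem:unique}.

\section{A general criterion for the boundary of an arithmetic sum}\label{sec:criterion}

Let $X\subset(-\infty,x_0]$ and $Y\subset(-\infty,y_0]$. We say that $x\in\R$ has \emph{clearance} $d$ if $X\cap(x,x+d')=\varnothing$ for some $d'>d$.

\begin{lemma}\label{lem:criterion}
Let $0<\rho<10^{-3}$ and $d_m=d_1\rho^{m-1}>0$. Let $P_0=\{x_0\}$ and $P_m=P_{m-1}\cup\sigma_m(P_{m-1})$ for some maps $\sigma_m\colon P_{m-1}\to\R$, and put $P=\bigcup_mP_m$. Assume that for all $m\geq1$:
\begin{itemize}
\item[(A)] $Y\cap[y_0-100d_m,\,y_0-d_m]=\varnothing$;
\item[(B)] for $x\in P_{m-1}$, the point $\sigma_m(x)$ has clearance $d_m$, and $d_m<x-\sigma_m(x)<97d_m$.
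\end{itemize}
Then every point of $P+y_0$ is the left endpoint of an open interval disjoint from $X+Y$. Moreover, $P\subset[x_0-98d_1,x_0]$ and $\dim_H\overline{P}\geq\log2/\log(1/\rho)$.
\end{lemma}

\begin{proof}
Call $(x_m)_{m\geq0}$ a \emph{chain} if $x_m\in\{x_{m-1},\sigma_m(x_{m-1})\}$ for all $m\geq1$. Every point of $P$ lies on a chain. By (B) and induction, $x_m$ has clearance $d_m$, and
\begin{equation}\label{eq:drift}
0\leq x_{m-1}-x_n<\frac{97d_m}{1-\rho}<98d_m\qquad(1\leq m\leq n).
\end{equation}
In particular $P\subset[x_0-98d_1,x_0]$.

Fix a chain and an index $n$. For all small $\eta>0$, the set $X$ misses the intervals $(x_m,x_m+d_m+\eta)$, $1\leq m\leq n$. Suppose that $x+y=x_n+y_0+\eta$ for such an $\eta$, with $x\in X$ and $y\in Y$. Then
\[
x=x_n+(y_0-y)+\eta>x_n.
\]
On the other hand, $x\leq x_0$. If $x\leq x_{m-1}$ with $1\leq m\leq n$, then $y_0-y<98d_m$ by \eqref{eq:drift}, so $y_0-y<d_m$ by (A). This gives $x<x_m+d_m+\eta$, and therefore $x\leq x_m$. By induction $x\leq x_n$, a contradiction. The first assertion follows.

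Now choose a chain by independent fair coin tosses, and let $\mu$ be the law of its limit, a probability measure on $\overline P$. If two chains first differ at step $m$, then by (B) and \eqref{eq:drift} their limits are at least $d_m-98d_{m+1}>d_m/2$ apart. Hence an interval of length less than $d_m/2$ has measure at most $2^{-m}$. So $\mu(I)=O(|I|^{\log2/\log(1/\rho)})$ for all intervals $I$. The mass distribution principle \cite[Chapter 4]{Fa} says that a set carrying a probability measure with $\mu(I)=O(|I|^s)$ has dimension at least $s$, and this finishes the proof.
\end{proof}

\section{The boundary at $\nu_F$}\label{sec:nuF}

For a finite word $v$, let $q\geq q'$ be the denominators of the last two convergents of $[0;v]$. Appending a digit $a$ to $v$ replaces $(q,q')$ by $(aq+q',q)$. The map $z\mapsto[0;v,z]$, $z>1$, increases if $v$ has odd length and decreases if $v$ has even length, and
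\begin{equation}\label{eq:distance}
\bigl|[0;v,z]-[0;v,z']\bigr|=\frac{|z-z'|}{(qz+q')(qz'+q')}.
\end{equation}
An irrational number in the image of this map has an expansion starting with $v$, and $z$ is its next complete quotient. We set
\[
\gamma=[0;\overline{3,1,3,1,2,1}]=0.2639315192\dots,\qquad \theta=[\overline{4;4,4,3,2,3}]=4.23623\dots
\]

\subsection{Forbidden words}

Call $\ua$ \emph{tame} if its digits are at most $4$ and every neighbor of a $4$ is a $3$ or a $4$. In a tame sequence, read in either direction, all complete quotients lie between $5/4$ and $13/3$. So a complete quotient $z$ with first digit $c$ satisfies
\begin{equation}\label{eq:tame}
c+\tfrac{3}{13}<z<c+\tfrac45.
\end{equation}
Since $14$ does not occur, we also have $z\leq c+[0;\overline{1,3}]$.

Call $\ua$ \emph{admissible} if $m(\ua)<4.528$. Both notions are invariant under shifts and transposition, so the next two lemmas apply at every position and in both directions.

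\begin{lemma}\label{lem:words}
\begin{itemize}
\item[(i)] An admissible sequence is tame and contains none of the words $433$, $434$, $2343$, $444321$, $444322$, or $c31313$ with $c\leq3$.
\item[(ii)] In a tame sequence, $\lambda_0<4.5278$ if $a_0\leq3$ and $a_{-2}\dots a_2\neq31313$. The same bound holds at $4313^*1343$, $44^*4$, $44^*31$ and $44^*323$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The digits are at most $4$, and a $4$ next to a $1$ or a $2$ would give a value above $4+\frac13+\frac15>4.53$. For the other words, \eqref{eq:tame} gives
\[
\begin{array}{lll}
4^*3c,\ c\geq3: & \lambda_0>4+\frac3{13}+[0;3,3] & >4.53,\\[2pt]
234^*3: & \lambda_0>4+[0;3,2]+\frac14 & >4.53,\\[2pt]
444^*32c,\ c\leq2: & \lambda_0>4+[0;4,4,\frac{13}3]+[0;3,2,\frac{14}5] & =4.52808\dots,\\[2pt]
c313^*13,\ c\leq3: & \lambda_0>3+[0;1,3,4]+[0;1,3,\frac{13}3] & =4.52834\dots
\end{array}
\]

(ii) We have $\lambda_0<4.5$ if $a_0\leq2$, or if $a_0=3$ has a neighbor other than $1$. Up to transposition, the remaining cases are
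\[
\begin{array}{lll}
c13^*1,\ c\leq2: & \lambda_0\leq3+[0;1,2,\overline{1,3}]+[0;\overline{1,3}] & =4.52752\dots,\\[2pt]
4313^*1343: & \lambda_0<3+[0;1,3,\frac{55}{13}]+[0;1,3,4,\frac{19}5] & =4.52779\dots,\\[2pt]
44^*4,\ 44^*31,\ 44^*323: & \lambda_0<4+\frac{13}{55}+[0;3,2,\frac{42}{13}] & =4.52765\dots
\end{array}
\]
These bounds prove the lemma.
\end{proof}

\begin{lemma}\label{lem:tails}
Let $\ua$ be admissible.
\begin{itemize}
\item[(i)] If $a_1\leq3$ and $a_1\dots a_5\neq31313$, then $[0;a_1,a_2,\dots]\geq\gamma$. In particular, this holds if $a_0\leq2$ or $a_{-1}a_0=33$.
\item[(ii)] If $a_0a_1=44$, then $4.2325<[a_0;a_1,\dots]\leq\theta$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Look at the first index where $a_1a_2\dots$ differs from $\overline{313121}$. At an even index the digit cannot be smaller, since the periodic digit is $1$. At an odd index it cannot be larger, by the hypothesis and because $14$ and $131313$ are forbidden. The last sentence of (i) follows from Lemma~\ref{lem:words}(i).

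(ii) Compare $a_0a_1\dots$ with $\overline{444323}$ in the same way. At an even index the digit cannot be larger, since $433$ and $434$ are forbidden. At an odd index it cannot be smaller, since $41$, $42$, $2343$, $444321$ and $444322$ are forbidden. For the lower bound, either $a_2=4$ or $a_2a_3\in\{31,32\}$. Hence $[a_0;a_1,\dots]>[4;4,\frac{10}3]>4.2325$.
\end{proof}

\subsection{Reduction to an arithmetic sum}

Let $u=313121133$, and let
\[
J=(4.52782952,\ 4.52782955),
\]
an interval containing $\nu_F$. The following lemma from \cite{JMM} is proved in Appendix~\ref{app}.

\begin{lemma}[Local uniqueness]\label{lem:unique}
If $m(\ua)=\lambda_0(\ua)\in J$, then, up to transposition, $a_{-7}\dots a_9=44313134^*u$.
\end{lemma}

Let $X$ and $Y$ be the sets of numbers $[0;a_1,a_2,\dots]$ and $[0;a_{-1},a_{-2},\dots]$, respectively, where $\ua$ ranges over the admissible sequences with this central block. Then
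\begin{equation}\label{eq:sum}
M\cap J\subset4+X+Y.
\end{equation}
By Lemma~\ref{lem:tails}, the sets $X$ and $Y$ are bounded above by
\[
x_0=[0;u,\overline{3,1,3,1,2,1}]\qquad\text{and}\qquad y_0=[0;3,1,3,1,3,\theta],
\]
respectively. Note that $\nu_F=4+x_0+y_0$.

\subsection{Gaps of $Y$}

Put $\Lambda=987+2\sqrt{243542}$ and $\rho=\Lambda^{-2}<10^{-6}$.

\begin{lemma}\label{lem:Y}
There are arbitrarily small $d_1>0$ such that condition \textup{(A)} holds for all $m\geq1$, with $d_m=d_1\rho^{m-1}$.
\end{lemma}

\begin{proof}
For $k\geq1$, let $w_k=31313(444323)^k$ and $e_k(z)=y_0-[0;w_k,z]$. The word $w_k$ has odd length and $y_0=[0;w_k,\theta]$. In an admissible sequence, a complete quotient following the digits $23$ is either less than $3.8$ or starts with $4$. In the second case it starts with $44$, since $2343$ is forbidden, and so it exceeds $4.2325$. Therefore
\[
Y\cap[y_0-e_k(3.8),\,y_0-e_k(4.2325)]=\varnothing.
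\]
By \eqref{eq:distance} and $\theta<4.2363$,
\[
\frac{e_k(3.8)}{e_k(4.2325)}>\frac{\theta-3.8}{\theta-4.2325}>\frac{0.4363}{0.0038}>110.
\]
Appending $444323$ multiplies the row vector $(q,q')$ by the positive matrix $\left(\begin{smallmatrix}1847&538\\436&127\end{smallmatrix}\right)$. This matrix has trace $1974$ and determinant $1$, so its leading eigenvalue is $\Lambda$. By \eqref{eq:distance} again, $\rho^{-k}e_k(4.2325)$ tends to some $\kappa>0$. Hence $e_k(4.2325)<1.1\kappa\rho^k$ and $e_k(3.8)>110\kappa\rho^k$ for all large $k$. Take $d_1=1.1\kappa\rho^{k_0}$ with $k_0$ large.
\end{proof}

\subsection{Gaps of $X$}

Let $\cS$ be the set of words consisting of $u$ followed by finitely many (possibly no) blocks
\[
32,\qquad3132,\qquad313122,\qquad313121.
\]
These words have odd length. For $s\in\cS$, put $x_s=[0;s,\overline{3,1,3,1,2,1}]$, so that $x_u=x_0$.

Let $\zeta=2+\gamma\in(\frac94,\frac73)$. For a word $v$ of even length, define
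\[
g(v)=[0;v,\tfrac95]-[0;v,\zeta]=\frac{\zeta-\frac95}{(\frac95q+q')(\zeta q+q')}.
\]
By \eqref{eq:tame} and Lemma~\ref{lem:tails}(i), no complete quotient of an admissible sequence lies in $(\frac95,\zeta)$. So $[0;v,\zeta]$ has clearance $d$ for every $d<g(v)$.

\begin{lemma}\label{lem:X}
Let $s\in\cS$ and $0<d<g(s3)$. There is $s'\in\cS$ such that $x_{s'}$ has clearance $d$,
\[
d<x_s-x_{s'}<97d\qquad\text{and}\qquad g(s'3)>d/100.
\]
\end{lemma}

\begin{proof}
Let $v$ have even length and let $z\in\{\frac95,\zeta\}$. Appending $12$ or $13$ to $v$ replaces $qz+q'$ by at most
\[
(4z+1)q+(3z+1)q'<\tfrac{11}2(qz+q'),
\]
where we used $q'\leq q$ and $\frac95\leq z<\frac73$. Appending $23$ replaces it by $(7z+2)q+(3z+1)q'<10(qz+q')$. Thus
\begin{equation}\label{eq:g}
g(v)<\tfrac{121}4\,g(v1a)\quad(a=2,3),\qquad g(v)<100\,g(v23).
\end{equation}

Consider the prefixes $s3$, $s313$, $s31312,\dots$ of $s\overline{313121}$ that have even length and are longer than $s$. Each is obtained from the previous one by appending $12$ or $13$, and $g$ tends to $0$ along them. Let $v$ be the last one with $g(v)>d$. By \eqref{eq:g},
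\[
d<g(v)<\tfrac{121}4\,d.
\]
The digit following $v$ is $1$. Replace it by $2$, that is, set $s'=v2$. Then $s'\in\cS$, the point $x_{s'}=[0;v,\zeta]$ has clearance $d$, and $g(s'3)>d/100$ by \eqref{eq:g}. Finally, $x_s=[0;v,z]$ with $\frac54<z<\frac95$, so \eqref{eq:distance} gives
\[
1<\frac{x_s-x_{s'}}{g(v)}=\frac{\zeta-z}{\zeta-\frac95}\cdot\frac{\frac95q+q'}{zq+q'}<\frac{20}9\cdot\frac{36}{25}=\frac{16}5.
\]
Since $\frac{16}5\cdot\frac{121}4<97$, the proof is complete.
\end{proof}

\begin{lemma}\label{lem:L}
If $s\in\cS$ and $t=4+x_s+y_0>4.5278$, then $t\in L$.
\end{lemma}

\begin{proof}
Consider the tame sequence $\ua=\overline{313121}B_1B_2B_3\dots$, where
\[
B_k=(323444)^k\,31313\,\mathbf{4}\,s\,(313121)^k.
\]
At the bold digit of $B_k$, the value $\lambda_n(\ua)$ tends to $t$ as $k\to\infty$. Up to transposition, every other $4$ is the marked digit of $44^*4$, $44^*31$ or $44^*323$. The word $31313$ occurs only just before the bold digits, where its center is the marked digit of $4313^*1343$. By Lemma~\ref{lem:words}(ii), $\lambda_n(\ua)<4.5278$ at all positions other than the bold ones. Hence $\ell(\ua)=t$.
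\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We may assume that $[\nu_F-\varepsilon,\nu_F]\subset J$. Take $d_1$ as in Lemma~\ref{lem:Y}, with $98d_1<\varepsilon$ and $d_1<g(u3)$. We construct the sets $P_m$ so that each point of $P_m$ is of the form $x_s$ with $s\in\cS$ and $g(s3)>d_{m+1}$. This holds for $P_0=\{x_u\}$. Given $P_{m-1}$, apply Lemma~\ref{lem:X} with $d=d_m$ to each of its points $x_s$, and set $\sigma_m(x_s)=x_{s'}$. Then (B) holds, and $P_m$ has the required form because $d_{m+1}<d_m/100$.

So Lemma~\ref{lem:criterion} applies. Every $t\in4+P+y_0$ lies in $[\nu_F-\varepsilon,\nu_F]$, and it belongs to $L\subset M$ by Lemma~\ref{lem:L}. By Lemma~\ref{lem:criterion} and \eqref{eq:sum}, some interval $(t,t+\eta)$ misses $M$, and hence $L$. Thus $t\in\partial L\cap\partial M$. Boundaries are closed, so
\[
4+\overline P+y_0\subset\partial L\cap\partial M\cap[\nu_F-\varepsilon,\nu_F].
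\]
The set on the left has dimension at least $\log2/\log(1/\rho)=\log2/(2\log\Lambda)$.\qed

\appendix

\section{Local uniqueness near $\nu_F$}\label{app}

We prove Lemma~\ref{lem:unique}. Let $t=m(\ua)=\lambda_0(\ua)\in J$, so that $\ua$ is admissible, and write $x=[0;a_1,a_2,\dots]$ and $y=[0;a_{-1},a_{-2},\dots]$. We will use that a tail $[0;3,\dots]$ of $\ua$ is at least $[0;\overline{3,1}]=0.2637626\dots$

\smallskip
\noindent\emph{Case 1: $a_0\leq3$.} Lemma~\ref{lem:words} forces the center to be $313^*13$, then $4313^*134$, then $44313^*1344$. By Lemma~\ref{lem:tails}(ii), $t\geq3+2[0;1,3,\theta]>4.52786$, which is impossible.

\smallskip
\noindent\emph{Case 2: $a_0=4$ and a neighbor of $a_0$ is $4$.} Say $a_{-1}=4$. Lemma~\ref{lem:words} forces $a_1a_2a_3\in\{321,322\}$, and then $a_{-2}=3$. Put $w=[0;a_{-2},a_{-3},\dots]$. Then
\[
t=4+x+\frac1{4+w},
\]
and $\lambda_{-1}(\ua)\leq t$ gives $w\leq x$. By Lemma~\ref{lem:tails}(i), each of $x$ and $w$ is at least $\xi_1$ if it starts with $321$, and at most $\xi_2$ otherwise, where
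\[
\xi_1=[0;3,2,1,1+\gamma]=0.294908172\dots,\quad\xi_2=[0;3,2,2+\gamma]=0.293293910\dots
\]
\begin{itemize}
\item If $x\leq\xi_2$, then $t<4+\xi_2+1/4.2637626<4.527829$.
\item If $x\geq\xi_1$ and $w\leq\xi_2$, then $t\geq4+\xi_1+1/(4+\xi_2)=4.527829566\dots$
\item If $\xi_1\leq w\leq x$, then $x+\frac1{4+x}\leq t-4\leq x+\frac1{4+\xi_1}$, which gives $0.294995<x<0.295001$. Hence $x=[0;3,2,1,1,3,z]=\frac{18z+5}{61z+17}$ with $2.8<z<3.2$.
\end{itemize}
The first two alternatives contradict $t\in J$, and the third contradicts \eqref{eq:tame}.

\smallskip
\noindent\emph{Case 3: the center is $34^*3$.} Say $y\leq x$. Then $y\leq(t-4)/2<\gamma$, so $y$ starts with $31313$ by Lemma~\ref{lem:tails}(i), and $a_{-6}=4$ by Lemma~\ref{lem:words}(i). Thus
\[
y=\frac{19z+5}{72z+19},\qquad z=[4;a_{-7},\dots].
\]
We compare $x=t-4-y$ with the decreasing function
\[
F(r)=[0;3,1,3,1,2,1,1,3,r]=\frac{118r+33}{447r+125},
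\]
for which
\[
F(3)=0.26398362\dots,\quad F(3.8)=0.26398332\dots,\quad F(4.2)=0.263983220\dots
\]

Suppose that $a_{-7}=3$. Then $z>4.2637$, and $\lambda_{-6}(\ua)\leq t$ gives $z<4.2641$. So $0.26384628<y<0.26384629$ and $0.26398323<x<0.26398327$. Hence $x=F(r)$ with $3.8<r<4.2$, contradicting \eqref{eq:tame}.

Therefore $a_{-7}=4$, and $4.2325<z<4.2363$ by Lemma~\ref{lem:tails}(ii). So $0.26384598<y<0.26384603$ and $0.26398349<x<0.26398357$. Hence $x=F(r)$ with $3<r<3.8$, which means that $a_1\dots a_9=313121133=u$.\qed

\end{document}
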